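\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\n}{\bm{n}}

\begin{document}

\title{Direction independence of the mobility edges of a three-dimensional quantum Hall system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mobility edges of a disordered three-dimensional (3D) quantum Hall system, defined by the long-time motion of wave packets, do not depend on the direction of propagation. For any orientation of a slab, the probability that an electron remains inside it tends, as the slab is widened, to the weight of the electron in normalizable eigenstates. No state is therefore localized across the layers and extended along them, or the reverse. Earlier support for this conclusion was numerical or perturbative. The proof covers every magnetic field, every nonzero interlayer hopping and every nonzero disorder strength, and it allows additional planar disorder. As consequences, a finite polarizability along a single axis forces a pure point spectrum, and extended eigenstates of large samples cannot be confined to a bounded number of layers.
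\end{abstract}

\maketitle

\section{Introduction}

In a two-dimensional (2D) quantum Hall system, neighboring plateaus are thought to be separated by a single critical energy. When such layers are stacked and coupled, this energy broadens into a metallic band bounded by mobility edges~\cite{Chalker95}. Quantized Hall transport in stacks has been observed in semiconductor multilayers~\cite{Stormer86,Druist98}. These systems are strongly anisotropic, so one may ask whether motion along the field and motion across it set in at the same energy.

For the tight-binding model of a stack, Wang \textit{et al.}~\cite{Wang99} located the mobility edges from propagation within the layers. Zheng, Yang, and Wan~\cite{Zheng20} then compared the horizontal and vertical Thouless conductances in cubes of up to $24^3$ sites. With one third of a flux quantum per plaquette and interlayer hopping $t_z=0.1$, they found the same edges in both directions at disorder strengths $W=2$ and $W=5$.

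The question has a longer history in zero field. Perturbative scaling theory predicts a single transition~\cite{Bhatt85}, whereas Refs.~\cite{Rojo93,Abrikosov94} argued for a transition that depends on the direction. Transfer-matrix calculations favor a single transition~\cite{Zambetaki96,Evangelou00}, although small samples can suggest otherwise~\cite{Zambetaki96}. Maslov \textit{et al.}~\cite{Maslov09} studied a medium in which planar defects do localize electrons along one axis only. Their weak-disorder analysis and numerics show point disorder destroying this localization.

To our knowledge, existing rigorous results do not decide the matter. The theorem of Ruelle, Amrein, Georgescu, and Enss (RAGE) says that states in the continuous spectrum leave every \emph{bounded} region~\cite{AW15}. They may still stay near a plane forever, as surface states do~\cite{Davies78,Black26}. Results on the spectral type, including the recent preprint on absolutely continuous spectrum in the weakly disordered Anderson model~\cite{OpenAI26}, do not by themselves say in which directions the states move.

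Here we prove that in the presence of point disorder the bounded region in the RAGE theorem can be replaced by an infinite slab of any orientation. The states extended along any one direction are thus exactly the states of the continuous spectrum. This establishes the direction independence found in Ref.~\cite{Zheng20}, in the sense of long-time dynamics, for all parameters and without a scaling hypothesis.

We use the idea of Kohn~\cite{Kohn64} and of Edwards and Thouless~\cite{Edwards72} that localized states are insensitive to a twist. The rank-one formulas and spectral averaging are those of Simon and Wolff~\cite{Simon86}. The closest mathematical precedent is the work of Jak\v{s}i\'c and Last~\cite{Jaksic00,Jaksic06}, who varied site energies to compare the spectral measures at two sites and to prove that the singular spectrum is simple. Our argument must also cover the absolutely continuous spectrum, where simplicity is not available.

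Section~\ref{sec:model} defines the model and the directional mobility edges. Section~\ref{sec:results} contains the theorems, their proofs, and two consequences. Section~\ref{sec:summary} discusses their scope.

\section{Model and Methods}
\label{sec:model}

\subsection{Lattice model}

We work on $\mathbb{Z}^d$, with $d=3$ the case of interest. The one-electron Hamiltonian is
\begin{equation}
H=-\sum_{\langle a,b\rangle}\left(t_{ab}e^{i\theta_{ab}}|a\rangle\langle b|+\mathrm{h.c.}\right)+\sum_a(V_a+\epsilon_a)|a\rangle\langle a| ,
\end{equation}
where the first sum runs over nearest neighbors. We assume the following throughout.
\begin{enumerate}
\item The $\theta_{ab}$ are the Peierls phases of a uniform magnetic field of any strength and orientation.
\item The $\epsilon_a$ are independent, with a common density $\rho\le\rho_0<\infty$ of bounded support.
\item The background $(t_{ab},V_a)$ is a bounded real random field, independent of the $\epsilon_a$. Its law is translation invariant, and every $t_{ab}$ is nonzero.
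\end{enumerate}
We call the background \emph{uniform} if it is nonrandom. The model of Refs.~\cite{Wang99,Zheng20} is of this kind: $V_a=0$, the hopping is $1$ within the layers and $t_z\neq0$ between them, and $\rho=1/W$ on $[-W/2,W/2]$.

Let $\omega$ denote the whole configuration, $\mathbb{P}$ its law, and $\E$ the average. The average over $\epsilon_a$ alone is $\E_a$. We write $P_E$ for the projection on the eigenspace of $H$ at energy $E$. Then $P_{\rm p}=\sum_EP_E$ and $P_{\rm c}=1-P_{\rm p}$ project on the pure point and continuous subspaces.

\subsection{Localization along a direction}

Let $X$ be the position operator and $\n$ a unit vector. Let $\Pi_R$ project on the slab $|\n\cdot X|\le R$. The weight of a state $\psi$ that stays confined along $\n$ is
\begin{equation}
\mathcal{W}_{\n}(\psi)=\lim_{R\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\|\Pi_Re^{-iHt}\psi\|^2\,dt .
\label{eq:W}
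\end{equation}
The state is \emph{localized along} $\n$ if $\mathcal{W}_{\n}(\psi)=\|\psi\|^2$, and \emph{extended along} $\n$ if $\mathcal{W}_{\n}(\psi)=0$. The states extended along $\n$ form a closed invariant subspace. The \emph{mobility edges along} $\n$ are the boundary points of the spectrum of $H$ on this subspace.

These notions can depend on $\n$ when point disorder is absent. Take the model of Ref.~\cite{Zheng20} at $W=0$, and add a potential $V_a$ that is constant in each layer and independently random from layer to layer. The variables separate into a disordered chain and a clean 2D system with dispersive bands. Every state is then localized along $z$ and extended along $x$.

\subsection{Twists and covariant operators}

Let $\sigma_r$ shift the configuration by $r\in\mathbb{Z}^d$. The magnetic translation $T_r$ sends $|a\rangle$ to $|a+r\rangle$ up to a phase, and $T_rH_\omega T_r^\dagger=H_{\sigma_r\omega}$. For $q\in\mathbb{R}^d$, let $\M_q$ be the set of measurable, uniformly bounded families of operators with
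\begin{equation}
A_{\sigma_r\omega}=e^{iq\cdot r}\,T_rA_\omega T_r^\dagger\quad\text{for all }r .
\label{eq:cov}
\end{equation}
Identities between random operators are understood almost surely. Bounded functions of $H$ lie in $\M_0$, the density wave $e^{iq\cdot X}$ lies in $\M_q$, and wave vectors add under multiplication. For $A\in\M_q$, the average $\E|A_{ab}|^2$ depends only on $a-b$. Hence, for any site $a$,
\begin{equation}
\|A\|_2^2\equiv\E\|A|a\rangle\|^2=\|A^\dagger\|_2^2 .
\label{eq:norm}
\end{equation}

In an infinite system, a twist of the boundary conditions is replaced by a constant vector potential, $H(q)=e^{-iq\cdot X}He^{iq\cdot X}$. An operator $Y\in\M_0$ removes the twist if $H(q)Y=YH$. This holds exactly when $U=e^{iq\cdot X}Y\in\M_q$ commutes with $H$.

Let $dm=dE\,d\mathbb{P}$. Let $\mathcal{Q}$ be the set of $q$ for which some nonzero $u\in L^2(m)$ obeys
\begin{equation}
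u(E,\sigma_r\omega)=e^{iq\cdot r}u(E,\omega)\quad\text{for all }r .
\label{eq:eigen}
\end{equation}
Solutions whose wave vectors differ modulo $2\pi\mathbb{Z}^d$ are orthogonal. Since $L^2(m)$ is separable, $\mathcal{Q}$ is countable.

For a uniform background, $\mathcal{Q}=2\pi\mathbb{Z}^d$. Indeed, at fixed $E$, independence gives $\E[\bar u\,(u\circ\sigma_r)]\to|\E u|^2$ as $|r|\to\infty$. Equation~(\ref{eq:eigen}) then gives $\E|u|^2=|\E u|^2$, and it also gives $\E u=0$ unless $q\in2\pi\mathbb{Z}^d$.

\subsection{Standard results}

We use three known facts. The first two are classical; see, e.g., Refs.~\cite{AW15,Koosis}.

(F1) Let $\mu$ be a finite complex measure of compact support and $F(\zeta)=\int(\lambda-\zeta)^{-1}\mu(d\lambda)$. The limits $F(E\pm i0)$ exist and are finite for almost every $E$. If $\mu\ne0$, they are nonzero almost everywhere. If $\mu\ge0$, the set where $\mathrm{Im}\,F(E+i0)=0$ has $\mu$-measure zero.

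(F2) Convolution with a Lorentzian of width $\eta$ does not increase the $L^1$ norm of a function. As $\eta\to0$, the convolution converges to the function in $L^1$ and almost everywhere.

(F3) Lance's ergodic theorem~\cite{Lance76}. Let $\alpha$ be an automorphism of a von Neumann algebra that preserves a faithful normal state $\tau$. For each element $A$ there is an element $\hat A$ with the following property. For every $\delta>0$, the algebra contains a projection $p$ with $\tau(1-p)<\delta$ and $\|(N^{-1}\sum_{k=0}^{N-1}\alpha^k(A)-\hat A)p\|\to0$.

\section{Results}
\label{sec:results}

\subsection{Direction independence}

\begin{theorem}
\label{thm:main}
Fix any direction $\n$. Almost surely, for every state $\psi$ and every $R>0$,
\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T\|\Pi_Re^{-iHt}\psi\|^2dt=\sum_E\|\Pi_RP_E\psi\|^2 ,
\label{eq:main}
\end{equation}
and therefore
\begin{equation}
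\mathcal{W}_{\n}(\psi)=\|P_{\rm p}\psi\|^2 .
\label{eq:main2}
\end{equation}
The states localized along $\n$ form the pure point subspace, and the states extended along $\n$ form the continuous subspace. In particular, the mobility edges along any two given directions coincide almost surely.
\end{theorem}

We derive this from the following statement, which says that a twist cannot be removed on any part of the continuous subspace.

\begin{theorem}
\label{thm:twist}
Let $q\notin\mathcal{Q}$. If $U\in\M_q$ commutes with $H$, then $UP_{\rm c}=0$ almost surely.
\end{theorem}

The idea is to study the wave emitted from a single site at an energy in the continuous spectrum. Varying the energy of that site shows that the wave is an approximate eigenvector of $U$. Varying two site energies shows that the eigenvalue is the same for all emitting sites. This common eigenvalue satisfies Eq.~(\ref{eq:eigen}), so it vanishes.

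\subsection{Response of extended states to a twist}

In this subsection we prove Theorem~\ref{thm:twist}. We may assume $\|U\|\le1$.

\subsubsection{Waves emitted from one site}

Let $G=(H-\zeta)^{-1}$. For a site $a$, let $H'$ be the Hamiltonian with $a$ deleted, and let $h$ be the part of $H|a\rangle$ orthogonal to $|a\rangle$. Define
\begin{equation}
\psi_a=|a\rangle-(H'-\zeta)^{-1}h,\qquad
\Sigma_a=\zeta-V_a+\langle h|(H'-\zeta)^{-1}h\rangle .
\label{eq:schur}
\end{equation}
Neither quantity depends on $\epsilon_a$. Since $(H-\zeta)\psi_a=(\epsilon_a-\Sigma_a)|a\rangle$,
\begin{equation}
G|a\rangle=G_{aa}\psi_a,\qquad G_{aa}=(\epsilon_a-\Sigma_a)^{-1}.
\label{eq:rankone}
\end{equation}
Let $\phi_a^\pm$ be $\psi_a(E\pm i\eta)$ divided by its norm, which is the same for both signs. The local density of states is
\begin{equation}
N_a^\eta=\frac1\pi\mathrm{Im}\,G_{aa}(E+i\eta)=\frac\eta\pi\|G(E\pm i\eta)|a\rangle\|^2 .
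\end{equation}
Its integral over $E$ is one. By Eq.~(\ref{eq:rankone}), it is also a normalized Lorentzian in $\epsilon_a$. Hence $w_a^\eta\equiv\E_aN_a^\eta\le\rho_0$. The spectral measure of $|a\rangle$, averaged over $\epsilon_a$, therefore has a density $w_a(E,\omega)$. By (F2), $w_a^\eta\to w_a$ in $L^1(m)$.

More generally, let $A$ be a uniformly bounded random operator that commutes with $H$. The measure $J\mapsto\E_a\langle a|A1_J(H)|a\rangle$ has a density $w_a[A]$ with $|w_a[A]|\le\|A\|w_a$. Convolving it with a Lorentzian and using (F2), we obtain
\begin{equation}
\E_a\left[N_a^\eta\langle\phi_a^+|A\phi_a^+\rangle\right]\longrightarrow w_a[A]\quad\text{in }L^1(m).
\label{eq:smooth}
\end{equation}

We now define two sets of pairs $(E,\omega)$, and a function on the second:
\begin{equation}
\mathcal{C}_a=\Big\{\lim_{\eta\to0}\|\psi_a(E+i\eta)\|=\infty\Big\},\qquad
\mathcal{A}_a=\mathcal{C}_a\cap\{w_a>0\},\qquad
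u_a=\frac{w_a[U]}{w_a}.
\end{equation}
None of them depends on $\epsilon_a$, and $|u_a|\le1$. We need two properties of $\mathcal{C}_a$.

First, it carries the continuous part of the spectral measure of $|a\rangle$. To see this, note that $\|\psi_a\|$ increases as $\eta$ decreases. Outside $\mathcal{C}_a$, the spectral theorem for $H'$ shows that $\psi_a$ converges in norm and that $\Sigma_a$ has a real limit. If this limit equals $\epsilon_a$, then $E$ is an eigenvalue of $H$. Otherwise $\mathrm{Im}\,G_{aa}\to0$, and such energies carry no weight by (F1).

Second, each component of $\psi_a$ has a finite limit at almost every energy, by Eq.~(\ref{eq:schur}) and (F1). Thus, for every finite set of sites $\Delta$,
\begin{equation}
\|1_\Delta\phi_a^\pm\|\to0\quad\text{almost everywhere on }\mathcal{C}_a .
\label{eq:escape}
\end{equation}

\subsubsection{Local approximation}

Fix two distinct sites $a$ and $b$. We first show that, on the emitted waves, the dependence of $U$ on $\epsilon_a$ and $\epsilon_b$ can be dropped.

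\begin{lemma}
\label{lem:local}
There are random operators $B_L$ with $\|B_L\|\le1$, not depending on $\epsilon_a$ or $\epsilon_b$, and numbers $\eta_L\to0$, such that
\begin{equation}
\int_{\mathcal{C}_s}\|(U-B_L)\phi_s^\pm\|^2N_s^{\eta_L}\,dm\to0\qquad(L\to\infty)
\end{equation}
for $s=a,b$ and both signs. Here $\phi_s^\pm$ is evaluated at $\eta=\eta_L$.
\end{lemma}

\begin{proof}
Let $\mathcal{F}_\Lambda$ be the $\sigma$-algebra generated by the background and by the site energies in $\Lambda$. Put
\begin{equation}
U_L=L^{-d}\sum_\Lambda1_\Lambda\,\E[U|\mathcal{F}_\Lambda]\,1_\Lambda\in\M_q ,
\label{eq:UL}
\end{equation}
where the sum is over all cubes of side $L$. These cubes fall into $L^d$ tilings of the lattice. Each tiling contributes a block-diagonal contraction, so $\|U_L\|\le1$.

The maps $f\mapsto1_\Lambda\E[f|\mathcal{F}_\Lambda]$ are orthogonal projections on square-integrable random vectors, and they increase to the identity as $\Lambda$ grows. The vector $U_L|0\rangle$ is the average of these projections of $U|0\rangle$ over the cubes containing the origin. The fraction of those cubes that contain any fixed ball tends to one. Hence $D_L=U-U_L$ satisfies $\|D_L\|_2\to0$.

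For every $\eta$, Eq.~(\ref{eq:norm}) and the identity $(\eta/\pi)\int G^\dagger G\,dE=1$ give
\begin{equation}
\int\|D_L\phi_s^\pm\|^2N_s^\eta\,dm
=\frac\eta\pi\int\|D_LG(E\pm i\eta)\|_2^2\,dE
=\frac\eta\pi\int\|G(E\mp i\eta)D_L^\dagger\|_2^2\,dE
=\|D_L\|_2^2 .
\end{equation}

Let $\Delta$ be the union of the cubes of side $L$ that contain $a$ or $b$, and set $B_L=U_L(1-1_\Delta)$. This removes every term of Eq.~(\ref{eq:UL}) that involves $\epsilon_a$ or $\epsilon_b$. Since $\mathcal{C}_s$ and $\phi_s^\pm$ do not depend on $\epsilon_s$,
\begin{equation}
\int_{\mathcal{C}_s}\|(U_L-B_L)\phi_s^\pm\|^2N_s^\eta\,dm\le\int_{\mathcal{C}_s}\|1_\Delta\phi_s^\pm\|^2w_s^\eta\,dm .
\end{equation}
At fixed $L$ the right side vanishes as $\eta\to0$, by Eq.~(\ref{eq:escape}), the $L^1$ convergence of $w_s^\eta$, and dominated convergence. Choose $\eta_L<1/L$ so that it is below $1/L$ for both sites and both signs.
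\end{proof}

\subsubsection{Varying one site energy}

\begin{lemma}
\label{lem:one}
Along a subsequence of $L$, and for $s=a,b$,
\begin{equation}
\|(B_L-u_s)\phi_s^+\|\to0\quad\text{almost everywhere on }\mathcal{A}_s .
\label{eq:approx}
\end{equation}
\end{lemma}

\begin{proof}
Take $\eta=\eta_L$. Fix $\zeta=E+i\eta$ and all random variables except $\lambda=\epsilon_s$. The operator
\begin{equation}
S=(H-\bar\zeta)(H-\zeta)^{-1}=1+2i\eta G(\zeta)
\end{equation}
is unitary and commutes with $U$. From $SG(\bar\zeta)=G(\zeta)$ and Eq.~(\ref{eq:rankone}),
\begin{equation}
S\phi_s^-=\kappa(\lambda)\phi_s^+,\qquad\kappa(\lambda)=\frac{\lambda-\bar\Sigma_s}{\lambda-\Sigma_s}.
\end{equation}
By the resolvent identity, a change of $\lambda$ changes $S$ by an operator whose range is spanned by $\phi_s^+$. So if $Q=1-|\phi_s^+\rangle\langle\phi_s^+|$, then $QS$ does not depend on $\lambda$.

Commutation gives $\kappa(\lambda)QU\phi_s^+=QSU\phi_s^-$. Replacing $U$ by $B_L$, we find
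\begin{equation}
\|\kappa(\lambda)QB_L\phi_s^+-QSB_L\phi_s^-\|\le e_L\equiv\|(U-B_L)\phi_s^+\|+\|(U-B_L)\phi_s^-\| .
\end{equation}
On the left side only the phase $\kappa$ depends on $\lambda$. Taking the component along $QB_L\phi_s^+$ gives
\begin{equation}
|\kappa(\lambda)-c|\,\|QB_L\phi_s^+\|\le e_L ,
\label{eq:phase}
\end{equation}
with a number $c$ that does not depend on $\lambda$.

The map $\kappa$ carries the Lorentzian measure $N_s^\eta d\lambda$ to the uniform probability measure on the unit circle. A disk of radius $r$ covers at most a fraction $r$ of that circle. The measure $N_s^\eta\rho(\lambda)d\lambda$ has total mass $w_s^\eta$, so at least half of this mass lies where $|\kappa-c|\ge w_s^\eta/(2\rho_0)$. Squaring Eq.~(\ref{eq:phase}) and integrating, we obtain
\begin{equation}
\frac{(w_s^\eta)^3}{8\rho_0^2}\|QB_L\phi_s^+\|^2\le\E_s[N_s^\eta e_L^2].
\label{eq:perp}
\end{equation}
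For the component of $B_L\phi_s^+$ along $\phi_s^+$, we have directly
\begin{equation}
\left|w_s^\eta\langle\phi_s^+|B_L\phi_s^+\rangle-\E_s\left[N_s^\eta\langle\phi_s^+|U\phi_s^+\rangle\right]\right|\le\E_s[N_s^\eta e_L].
\label{eq:par}
\end{equation}

By Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality, the right sides of Eqs.~(\ref{eq:perp}) and (\ref{eq:par}) tend to zero in $L^1(\mathcal{C}_s,m)$. Pass to a subsequence along which these limits, the limit $w_s^\eta\to w_s$, and Eq.~(\ref{eq:smooth}) for $A=U$ hold almost everywhere. On $\mathcal{A}_s$ we then have $QB_L\phi_s^+\to0$ and $\langle\phi_s^+|B_L\phi_s^+\rangle\to u_s$.
\end{proof}

\subsubsection{Varying two site energies}

The next step is the one that requires nonzero hopping in all directions.

\begin{lemma}
\label{lem:two}
Almost everywhere on $\mathcal{A}_a\cap\mathcal{A}_b$, we have $u_a=u_b$.
\end{lemma}

\begin{proof}
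We first check that the two sites are coupled. Choose a shortest lattice path from $a$ to $b$, with $k$ steps. The matrix element $\langle b|H^{2k+1}|a\rangle$ is a polynomial in the site energies. Consider the monomial formed from the $k+1$ site energies on the path. The remaining $k$ factors must be the hops along this path, so its coefficient is nonzero. A nonzero polynomial vanishes with probability zero. By (F1), $G_{ab}(E+i0)$ and $G_{ba}(E+i0)$ are therefore nonzero for almost every $(E,\omega)$.

Now repeat Eq.~(\ref{eq:schur}) with both sites deleted. This gives a linear map $\Psi(\zeta):\mathbb{C}^2\to\ell^2(\mathbb{Z}^d)$ and a $2\times2$ matrix $\Sigma(\zeta)$, neither depending on $\epsilon_a$ or $\epsilon_b$, such that
\begin{equation}
\big(G|a\rangle,\ G|b\rangle\big)=\Psi\,\mathcal{G},\qquad
\mathcal{G}=\begin{pmatrix}G_{aa}&G_{ab}\\G_{ba}&G_{bb}\end{pmatrix}
=\begin{pmatrix}\epsilon_a-\Sigma_{aa}&-\Sigma_{ab}\\-\Sigma_{ba}&\epsilon_b-\Sigma_{bb}\end{pmatrix}^{-1}.
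\end{equation}
By (F1), $\Sigma$ and $\mathcal{G}$ have finite limits almost everywhere. Since $G_{ab}=\Sigma_{ab}\det\mathcal{G}$, the limit of $\Sigma_{ab}$ is nonzero, and likewise that of $\Sigma_{ba}$. The waves $\phi_a^+$ and $\phi_b^+$ are proportional to $\Psi f$ and $\Psi g$, where
\begin{equation}
f=\begin{pmatrix}\epsilon_b-\Sigma_{bb}\\ \Sigma_{ba}\end{pmatrix},\qquad
g=\begin{pmatrix}\Sigma_{ab}\\ \epsilon_a-\Sigma_{aa}\end{pmatrix}.
\end{equation}
From here on, $f$ and $g$ denote the limits of these vectors at $E+i0$. Different values of $\epsilon_b$ give nonparallel vectors $f$, and different values of $\epsilon_a$ give nonparallel vectors $g$.

Fix $E$ and all variables except $\epsilon_a$ and $\epsilon_b$, outside a null set. Let $J_a$ be the set of values of $\epsilon_b$ for which the point lies in $\mathcal{A}_a$ and the convergence (\ref{eq:approx}) holds for $s=a$. These conditions do not involve $\epsilon_a$. Define the set $J_b$ of values of $\epsilon_a$ in the same way. We may assume that both sets have positive probability, since otherwise there is nothing to prove.

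Let $\Psi_L$ be $\Psi(E+i\eta_L)$ divided by its operator norm. Along a further subsequence, which does not depend on $\epsilon_a$ or $\epsilon_b$, the matrices $\Psi_L^\dagger\Psi_L$ converge to some $K\ge0$ with $\|K\|=1$. Since $B_L$ and $\Psi_L$ are contractions, Eq.~(\ref{eq:approx}) gives
\begin{equation}
(B_L-u_a)\Psi_Lf\to0,\qquad(B_L-u_b)\Psi_Lg\to0
\label{eq:fg}
\end{equation}
for all $\epsilon_b\in J_a$ and $\epsilon_a\in J_b$. After discarding at most one value from each set, neither $f$ nor $g$ lies in $\ker K$. There are two cases.

Suppose that $K$ has rank one, or that $f$ and $g$ are parallel. Then $g-cf\in\ker K$ for some $c$, so $\Psi_L(g-cf)\to0$. Equation~(\ref{eq:fg}) gives $(u_a-u_b)\Psi_Lg\to0$. As $\|\Psi_Lg\|^2\to\langle g|Kg\rangle>0$, we conclude that $u_a=u_b$.

Otherwise $K$ is invertible and $f,g$ form a basis. Since $J_a$ is infinite, it contains another value of $\epsilon_b$ whose vector is $f'=c_1f+c_2g$ with $c_1c_2\ne0$. Let $u'$ be the corresponding value of $u_a$. The operators $B_L$ and $\Psi_L$ are the same for all three vectors, so Eq.~(\ref{eq:fg}) gives
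\begin{equation}
\Psi_L\left[c_1(u_a-u')f+c_2(u_b-u')g\right]\to0 .
\end{equation}
Invertibility of $K$ forces $u_a=u'=u_b$. Fubini's theorem completes the proof.
\end{proof}

\subsubsection{Using translation invariance}

The functions $u_a$ were defined without reference to $B_L$, and there are only countably many pairs of sites. By Lemma~\ref{lem:two}, we can therefore define $u(E,\omega)$ almost everywhere as the common value of $u_a$ over all sites $a$ with $(E,\omega)\in\mathcal{A}_a$. We set $u=0$ if there is no such site.

Equation~(\ref{eq:cov}) gives $u_{a+r}(E,\sigma_r\omega)=e^{iq\cdot r}u_a(E,\omega)$, and $\sigma_r$ maps $\mathcal{A}_a$ onto $\mathcal{A}_{a+r}$. Thus $u$ obeys Eq.~(\ref{eq:eigen}). It is bounded and vanishes outside a bounded range of energies, so it lies in $L^2(m)$. Since $q\notin\mathcal{Q}$, we have $u=0$.

Lemma~\ref{lem:one} now says that $B_L\phi_a^+\to0$ almost everywhere on $\mathcal{A}_a$. Because $w_a^\eta\to w_a$ in $L^1$, it follows that $\int_{\mathcal{C}_a}\|B_L\phi_a^+\|^2w_a^{\eta_L}dm\to0$. By Lemma~\ref{lem:local}, and then by Eq.~(\ref{eq:smooth}) with $A=U^\dagger U$,
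\begin{equation}
0=\lim_L\int_{\mathcal{C}_a}\|U\phi_a^+\|^2N_a^{\eta_L}\,dm
=\int_{\mathcal{C}_a}w_a[U^\dagger U]\,dm
=\E\|U1_{\mathcal{C}_a}(H)|a\rangle\|^2 .
\end{equation}
The last two equalities use that $\mathcal{C}_a$ does not depend on $\epsilon_a$. Since $\mathcal{C}_a$ carries the continuous spectral measure of $|a\rangle$,
\begin{equation}
UP_{\rm c}|a\rangle=P_{\rm c}\,U1_{\mathcal{C}_a}(H)|a\rangle=0
\end{equation}
almost surely. The site $a$ was arbitrary, so Theorem~\ref{thm:twist} is proved.

\subsection{Escape from a slab}

We now prove Theorem~\ref{thm:main}. Consider the time-averaged density wave
\begin{equation}
M_T(q)=\frac1T\int_0^Te^{iHt}e^{iq\cdot X}e^{-iHt}\,dt\in\M_q .
\end{equation}
To show that it converges, we apply (F3) to the von Neumann algebra of $2\times2$ block operators with $A_{11},A_{22}\in\M_0$, $A_{12}\in\M_q$, and $A_{21}\in\M_{-q}$. By Eq.~(\ref{eq:norm}), $\tau(A)=\frac12\E\langle0|A_{11}+A_{22}|0\rangle$ is a faithful normal tracial state. It is preserved by conjugation with $e^{iH}\oplus e^{iH}$, which we take as $\alpha$.

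Let $A$ have $M_1(q)$ as its upper right block and zeros elsewhere. Its $N$th ergodic average $A_N$ has $M_N(q)$ in that block. For $\xi=0\oplus|a\rangle$, (F3) gives almost surely
\begin{equation}
\limsup_N\|(A_N-\hat A)\xi\|\le(1+\|\hat A\|)\,\|(1-p)\xi\|,\qquad\E\|(1-p)\xi\|^2\le2\delta .
\end{equation}
As $\delta$ is arbitrary, $M_N(q)|a\rangle$ converges almost surely for every $a$. Also $\|M_T-M_{\lfloor T\rfloor}\|\le2/T$. Hence $M_T(q)$ converges strongly, almost surely, to some $U(q)\in\M_q$. The limit commutes with $H$, because $\|[H,M_T]\|\le2/T$. Theorem~\ref{thm:twist} then gives
\begin{equation}
M_T(q)P_{\rm c}\to0\quad\text{strongly, almost surely, for each }q\notin\mathcal{Q}.
\label{eq:relax}
\end{equation}

The line $q=k\n$ meets $\mathcal{Q}$ in a countable set. By Fubini's theorem, for almost every configuration the convergence (\ref{eq:relax}) holds at almost every $k$. Fix such a configuration. Let $\gamma_R$ be the centered Gaussian density of variance $R^{-2}$. Then
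\begin{equation}
\Pi_R\le e^{1/2}e^{-(\n\cdot X)^2/2R^2}=e^{1/2}\int\gamma_R(k)\,e^{ik\n\cdot X}dk .
\end{equation}
For $\psi_{\rm c}=P_{\rm c}\psi$, dominated convergence yields
\begin{equation}
\frac1T\int_0^T\|\Pi_Re^{-iHt}\psi_{\rm c}\|^2dt\le e^{1/2}\int\gamma_R(k)\langle\psi_{\rm c}|M_T(k\n)\psi_{\rm c}\rangle\,dk\to0 .
\end{equation}

The cross terms between $P_{\rm c}\psi$ and $P_{\rm p}\psi$ vanish by the Cauchy--Schwarz inequality. For a finite sum of eigenvectors, time averaging removes the terms with unequal energies. Approximating $P_{\rm p}\psi$ by such sums gives Eq.~(\ref{eq:main}). Letting $R\to\infty$ gives Eq.~(\ref{eq:main2}) and completes the proof.

\subsection{Conductivity and finite samples}

\subsubsection{A criterion involving one axis}

Let $v=i[H,\n\cdot X]$ be the velocity along $\n$, and $v(t)=e^{iHt}ve^{-iHt}$. For an open energy interval $I$, write $P_I=1_I(H)$. Time evolution preserves the norm (\ref{eq:norm}), so there is a positive measure $\sigma_I$ with
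\begin{equation}
\E\langle0|P_I\,v\,v(t)P_I|0\rangle=\int e^{i\nu t}\sigma_I(d\nu).
\end{equation}
This is the Kubo--Greenwood spectral weight at frequency $\nu$, summed over initial energies in $I$. The associated polarizability is $\chi_{\n}(I)=\int\nu^{-2}\sigma_I(d\nu)$.

\begin{corollary}
If $\chi_{\n}(I)<\infty$ for one direction $\n$, then almost surely $H$ has only pure point spectrum in $I$.
\end{corollary}

\begin{proof}
Let $F$ be smooth, with compact support in $I$ and $|F|\le1$. Put $\psi=F(H)|0\rangle$. The commutator $[\n\cdot X,F(H)]$ is uniformly bounded, so $\|\n\cdot X\psi\|$ is bounded by a constant. By Eq.~(\ref{eq:norm}),
\begin{equation}
\E\Big\|\int_0^tv(t')\psi\,dt'\Big\|^2\le\Big\|\int_0^tv(t')P_I\,dt'\Big\|_2^2=\int\frac{|e^{i\nu t}-1|^2}{\nu^2}\,\sigma_I(d\nu)\le4\chi_{\n}(I).
\end{equation}
Hence $\E\|\n\cdot Xe^{-iHt}\psi\|^2\le C$ for all $t$, and the mean weight outside the slab is at most $C/R^2$. Theorem~\ref{thm:main} gives $\E\|P_{\rm c}\psi\|^2\le C/R^2$ for every $R$, so $P_{\rm c}\psi=0$. Translating to every site and letting $F$ increase to $1_I$ along a sequence gives $P_{\rm c}P_I=0$.
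\end{proof}

For example, a Mott-type bound $\sigma_I(d\nu)\le C\nu^2(\ln|\nu|^{-1})^{d+1}d\nu$ at small $\nu$ for the interlayer conductivity alone excludes extended states within the layers.

\subsubsection{Eigenstates of finite samples}

Let $H_\Lambda$ be the Hamiltonian in a box with open, periodic, or twisted boundary conditions. Let $\varphi_j$ be an orthonormal eigenbasis, with energies $E_j$. Write $p_j(z)$ for the weight of $\varphi_j$ in layer $z$. The inverse of $\sum_zp_j(z)^2$ counts the layers that the state occupies.

\begin{corollary}
Suppose that $H$ almost surely has no eigenvalues in an open interval $I$. For every compact $I'\subset I$,
\begin{equation}
\frac1{|\Lambda|}\,\E\sum_{E_j\in I'}\sum_zp_j(z)^2\to0
\end{equation}
as all sides of the box diverge, at arbitrary aspect ratios. The same holds along the other axes.
\end{corollary}

\begin{proof}
Let $M_T^\Lambda(k)$ be the time average of $e^{ikX_z}$ formed with $H_\Lambda$. Time averaging does not change an expectation value in an eigenstate. Parseval's identity therefore gives
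\begin{equation}
\sum_zp_j(z)^2=\int_{-\pi}^\pi\frac{dk}{2\pi}\,|\langle\varphi_j|M_T^\Lambda(k)\varphi_j\rangle|^2 .
\end{equation}
Choose a continuous real $F$, compactly supported in $I$ and equal to one on $I'$. The quantity in the corollary is at most
\begin{equation}
\int_{-\pi}^\pi\frac{dk}{2\pi}\,\frac1{|\Lambda|}\sum_{a\in\Lambda}\E\|M_T^\Lambda(k)F(H_\Lambda)|a\rangle\|^2 .
\end{equation}
At fixed $T$, the functions of $H_\Lambda$ that appear here can be approximated uniformly by polynomials. These feel the boundary at a vanishing fraction of the sites. The bound thus converges to $\int\|M_T(k\hat z)F(H)\|_2^2\,dk/2\pi$. Since $F(H)=P_{\rm c}F(H)$, this tends to zero as $T\to\infty$, by Eq.~(\ref{eq:relax}) and dominated convergence.
\end{proof}

\section{Summary and Discussion}
\label{sec:summary}

We have shown that a 3D quantum Hall system with point disorder has a single set of mobility edges. An electron escapes along the field with exactly the probability with which it escapes across the field, namely its weight in the continuous spectrum. The agreement seen in Ref.~\cite{Zheng20} at selected parameters thus holds, for the edges defined by Eq.~(\ref{eq:W}), at every flux, every $t_z\ne0$, and every $W>0$.

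In zero field, the result excludes states that are extended in the planes and localized between them. It also gives a nonperturbative form of the effect studied in Ref.~\cite{Maslov09}. However strong the planar disorder, arbitrarily weak point disorder makes every state that is extended along the layers extended across them as well.

The result has three limits. It does not locate the mobility edges or prove that the stacked model has continuous spectrum. It says nothing about an isolated critical energy, which carries no spectral weight. It also gives no rate of escape, so we have not proved that exponential decay of the vertical Thouless conductance with sample size implies exponential decay of the horizontal one. Comparing the localization lengths and critical exponents in the two directions will require quantitative estimates beyond those given here.

\end{document}
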